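\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcounter{para}[section]
\renewcommand{\thepara}{(\thesection.\arabic{para})}
\newcommand{\Par}[1]{\par\medskip\refstepcounter{para}\textbf{\thepara\ #1} }
\newcommand{\Pf}{\par\textbf{Proof.} }
\newcommand{\QED}{\hfill$\sharp$\par}
\newcommand{\bul}{\par$\bullet$ }
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\da}{{\downarrow}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\begin{center}\Large\bf
Ballot sequences and low-degree representations\\[0.2em]
of the symmetric group
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of J.~M\"uller's theorem that, for $n\geq 37$, an
irreducible modular representation of the symmetric group on $n$ letters has
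dimension at most $n^3$ if and only if, up to a sign twist, its partition has
largest part at least $n-3$. We also reprove in full the two induction
theorems behind it. In place of Hecke algebras, machine computation and the
modular branching rule, the proof uses a triangular submatrix of the Gram
matrix of a Specht module, Frobenius reciprocity, and Schur's Lemma.
\end{abstract}

\section{Introduction}

No general formula is known for the dimension $d^\mu$ of the irreducible
$\F_p\cS_n$-module $D^\mu$ labelled by a $p$-regular partition $\mu$ of $n$.
Still, G.~James \cite{JamMin} showed that for large $n$ the modules of
polynomially bounded dimension can be recognized from the first row of $\mu$.
For the bound $n^3$ this was made explicit, with the best possible threshold,
by J.~M\"uller \cite[(6.3)]{Mue}:
\begin{quote}\it
Let $p$ be any prime and $n\geq 37$. Then $d^\mu\leq n^3$ if and only if
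$D^\mu$ or $D^\mu\otimes\sgn$ is labelled by a partition with largest part at
least $n-3$.
\end{quote}
Our purpose is to give an elementary proof of this classification, see
\ref{class}, and of the two main theorems of that paper,
\cite[(5.2), (5.6)]{Mue}, see \ref{ind} and \ref{indtwo}. The original
argument has two halves, and we simplify both.

\bul
The first half is the inequality
$d^\mu\geq\frac{1}{24}(n^4-14n^3+47n^2-34n)$ for $\mu_1=n-4$. It goes back to
data listed without proof in \cite[App.]{JamMin}. In \cite{Mue} it is read off
from exact degree formulae. These are taken from \cite{BruKle} for $p\geq 5$,
and for $p=3$ and $p=2$ they are derived from the LLT algorithm and a
case-by-case determination of adjustment matrices.

We observe that this polynomial equals $\binom n4-2\binom n3+\binom n2$, and
that it counts ballot sequences which can be read in both directions. Such a
sequence gives two polytabloids, and pairing those of the first kind with
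those of the second yields a triangular matrix. For $\mu=[n-1,1]$ this just
says that, in the natural permutation module, the vectors $x_b-x_1$ and
$x_c-x_n$, where $1<b,c<n$, pair to the identity matrix. In \ref{gram} we
obtain in this way, for all $p$ and all $\mu$ with $\mu_1=n-m\geq m$,
$$ d^\mu\geq\left(\binom nm-2\binom n{m-1}+\binom n{m-2}\right)
   \cdot d^{[\mu_2,\mu_3,\ldots]}. $$

\bul
The second half is an induction which carries such a bound over to all
partitions with a shorter first row. The scheme is due to James
\cite[La.4]{JamMin}. M\"uller's two theorems weaken its hypotheses by means of
Kleshchev's modular branching rule, the behavior of good nodes under the
Mullineux map, and the branching of the first and second basic spin modules.
We show that it is enough to apply a column antisymmetrizer, see
\ref{res}(b), and in the second theorem also the element $1+(n-1,n)$.
Moreover, for the classification the induction can be started without any
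tables, and the prime $2$ needs no separate treatment.

\bul
Further lower bounds for $d^\mu$ have since been found by Kleshchev, Morotti
and Tiep \cite{KMT}, and by Kleshchev, Larsen and Tiep \cite[Thm.C]{KLT}.
Both papers rely on the modular branching rule, and the proof of
\cite[Thm.A]{KMT} takes the above inequality for $\mu_1=n-4$ as its starting
point. For $n=37$ and $\mu_1=33$ the bounds of \cite[Thm.A]{KMT} and
\cite[Thm.C]{KLT} are smaller than $n^3$.

Our proof of the classification uses only the textbook facts collected in
\ref{specht}. Theorem \ref{indtwo}, on which it does not depend, also uses
three tabulated degrees. In \ref{formulae} we add the exact degrees of the
modules in the classification, which follow quickly from results predating
\cite{Mue}. For $n\leq 36$ and $p\leq 7$, M\"uller also lists the finitely
many further modules of dimension at most $n^3$. These lists come from a
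separate machine computation, which we neither repeat nor simplify. Nor do we
recompute his decomposition matrices or the exact degrees for $\mu_1=n-4$,
since our proofs do not need them.

\section{Background}

All modules are finite-dimensional left modules over $\F_p$, where $p$ is a
prime. Our reference is \cite{JamLN}.

\Par{Specht modules.}\label{specht}
Let $\lambda=[\lambda_1,\lambda_2,\ldots]$ be a partition of $n$, and let
$\ov\lambda:=[\lambda_2,\lambda_3,\ldots]$. The permutation module $M^\lambda$
carries the invariant form $\langle\,,\rangle$ for which the
$\lambda$-tabloids $\{t\}$ are orthonormal. For a $\lambda$-tableau $t$ let
$\kappa_t$ be the signed sum over its column stabilizer, and let
$e_t:=\kappa_t\{t\}$. The polytabloids $e_t$ span the Specht module
$S^\lambda$, and each of them generates it. Let $D^\lambda$ be the quotient of
$S^\lambda$ by the radical of the form on $S^\lambda$, so that
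$d^\lambda:=\dim D^\lambda$ is the rank of this form. Writing $\unrhd$ for the
dominance order, we have the following facts.

\textbf{(S1)} $D^\mu\neq\{0\}$ if and only if $\mu$ is $p$-regular. In this
case $D^\mu$ is absolutely irreducible, and is the only irreducible quotient
of $S^\mu$. Every irreducible $\F_p\cS_n$-module arises from exactly one such
$\mu$. See \cite[4.9, 11.1, 11.5]{JamLN}.

\textbf{(S2)} If $D^\mu$ is a constituent of $M^\lambda$, then
$\mu\unrhd\lambda$. See \cite[12.1]{JamLN}.

\textbf{(S3)} If $t$ is a $\lambda$-tableau and $\kappa_tM^\nu\neq\{0\}$, then
$\lambda\unrhd\nu$. Moreover, $\kappa_tM^\lambda=\F_pe_t$. See
\cite[4.6, 4.7]{JamLN}.

Comparing coefficients of $\{t\}$ in (S3) gives
$\kappa_tv=\langle v,e_t\rangle e_t$ for $v\in M^\lambda$. If $\lambda$ is
$p$-regular, then the generator $e_t$ is not in the radical. Hence:

\textbf{(S4)} If $\mu$ is $p$-regular and $t$ is a $\mu$-tableau, then the
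image of $e_t$ in $D^\mu$ is non-zero and lies in $\kappa_tD^\mu$.

\Par{Level and depth.}\label{level}
Let $D=D^\mu$ be an irreducible $\cS_n$-module. As in \cite{KLT} we call
$\ell(D):=n-\mu_1$ its \emph{level}, and we call
$$ \delta(D):=\min\{\ell(D),\,\ell(D\otimes\sgn)\} $$
its \emph{depth}. The two agree if $p=2$, and one-dimensional modules have
depth $0$. The set $\mathcal M_n(\geq m+1)$ of \cite{Mue} labels precisely the
modules of depth at least $m+1$. If $\mu_1=n-m$, then $M^\mu$ has dimension at
most $n!/(n-m)!$. Thus
\begin{equation}\label{upper}
\dim D\leq n(n-1)\cdots(n-m+1)\leq n^m\qquad\text{if }\delta(D)=m.
\end{equation}

\section{Degree bounds in arbitrary characteristic}

We call a subset $B\subseteq\{1,\ldots,n\}$ \emph{admissible} if it occupies
at most half of each initial segment $\{1,\ldots,k\}$ and at most half of each
final segment $\{k,\ldots,n\}$. Let $b(n,m)$ be the number of admissible
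$m$-subsets, and let
$$ f_m(n):=\binom nm-2\binom n{m-1}+\binom n{m-2}, $$
where binomial coefficients with a negative lower entry are zero.

\Par{Proposition.}\label{count}
{\it For $n\geq 2m$ we have $b(n,m)\geq f_m(n)$.}

\Pf
Encode an $m$-subset $B$ by the walk from $0$ to $h:=n-2m$ whose $k$-th step
is $-1$ if $k\in B$, and $+1$ otherwise. Then $B$ is admissible if and only if
the walk visits neither $-1$ nor $h+1$.

Reflecting the part before the first visit to $-1$ matches the walks visiting
$-1$ with all walks from $-2$ to $h$. Reflecting the part after the last visit
to $h+1$ matches those visiting $h+1$ with all walks from $0$ to $h+2$. So
there are $\binom n{m-1}$ of either kind. Finally, each of the $\binom n{m-2}$
walks from $-2$ to $h+2$ visits $-1$ before $h+1$. Performing both reflections
turns it into a walk from $0$ to $h$ which is of both kinds. This map is
injective, as it preserves the times of the first visit to $-1$ and of the
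last visit to $h+1$. Now apply inclusion-exclusion.
\QED

\Par{Theorem.}\label{gram}
{\it Let $\mu$ be a $p$-regular partition of $n$ with $\mu_1=n-m\geq m$. Then}
$$ d^\mu\geq b(n,m)\cdot d^{\ov\mu}\geq f_m(n). $$

\Pf
For an $m$-subset $B$ let $\sigma(B)$ be the sum of its elements, and let
$M_B\subseteq M^\mu$ be the span of the tabloids whose entries below the first
row form $B$. Then $M^\mu$ is the orthogonal sum of the $M_B$. Deleting the
first row identifies $M_B$ isometrically with $M^{\ov\mu}$, written on the
letters in $B$. So each $\ov\mu$-tableau $u$ with entry set $B$ gives a vector
$e_u\in M_B$, and the Gram matrix of these vectors has rank $d^{\ov\mu}$.

Let $B$ be admissible. Then there are injections $\varphi^-$ and $\varphi^+$
from $B$ to its complement such that
$$ \varphi^-(b)<b<\varphi^+(b)\qquad\text{for all }b\in B. $$
Indeed, let $\varphi^-$ send the $i$-th smallest element of $B$ to the $i$-th
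smallest element of the complement, and let $\varphi^+$ do the same with the
$i$-th largest elements.

We extend $u$ to a $\mu$-tableau $u^-$ by putting $\varphi^-(\min K)$ on top
of each column $K$ of $u$, and filling the rest of the first row with the
unused letters. Likewise we obtain $u^+$ by using $\varphi^+(\max K)$. The
column permutations of $u^-$ fixing the first row are those of $u$, and they
contribute $e_u$ to $e_{u^-}$. Since every column of $u^-$ has its smallest
entry on top, any other column permutation strictly increases the sum of the
first row. For $u^+$ it strictly decreases this sum. Hence
$$ e_{u^-}\in e_u+\sum_{\sigma(A)<\sigma(B)}M_A
   \qquad\text{and}\qquad
   e_{u^+}\in e_u+\sum_{\sigma(A)>\sigma(B)}M_A. $$
Thus, if $u$ and $v$ have admissible entry sets $B$ and $C$ with
$\sigma(B)\leq\sigma(C)$, then
$$ \langle e_{u^-},e_{v^+}\rangle=\langle e_u,e_v\rangle, $$
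and this vanishes unless $B=C$. So, ordering the admissible sets by increasing
$\sigma$, the matrix $(\langle e_{u^-},e_{v^+}\rangle)_{u,v}$ is block
triangular, with $b(n,m)$ diagonal blocks of rank $d^{\ov\mu}$. Its rank is
therefore at least $b(n,m)\cdot d^{\ov\mu}$. It is at most $d^\mu$, since all
the vectors paired lie in $S^\mu$.

The second inequality follows from \ref{count}, since $\ov\mu$ is $p$-regular
and hence $d^{\ov\mu}\geq 1$.
\QED

\Par{Remark.}
For $m\leq 4$ the $f_m(n)$ are exactly the polynomials of \cite[(6.1)]{Mue}.
Arguing with leading tabloids is classical: it is how the standard
polytabloids are shown to be independent, see \cite[Ch.8]{JamLN}. Here this is
done for two opposite orders at once. For hook partitions, a triangular Gram
matrix appears in the work of K\"unzer and Mathas \cite[Sect.6]{KueMat}.
Admissible sets are essentially the bidirectional ballot sequences of Zhao
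\cite{Zha}, see also \cite{HHPW}, and counting them by reflection is standard.

\section{The induction theorems revisited}

Let $D$ be an irreducible $\cS_n$-module, and let $D\da$ be its restriction to
$\cS_{n-1}$. By a \emph{branch} of $D$ we mean an irreducible submodule or an
irreducible quotient of $D\da$. If $E$ is a branch of $D$, then $E\otimes\sgn$
is a branch of $D\otimes\sgn$.

\Par{Proposition.}\label{res}
{\it Let $D=D^\mu$ be an irreducible $\cS_n$-module, where $n\geq 2$.

{\bf a)} If $D^\nu$ is a branch of $D$, then $\mu\unrhd[\nu,1]$, the partition
$\nu$ with a part $1$ appended. In particular, $\ell(D^\nu)\geq\ell(D)-1$ and
$\delta(D^\nu)\geq\delta(D)-1$.

{\bf b)} If $D\da\cong D^\nu$ is irreducible and $\mu_1>\mu_2$, then
$[\mu_1-1,\mu_2,\ldots]\unrhd\nu$. In particular, $\ell(D\da)\geq\ell(D)$.

{\bf c)} If $\delta(D)>0$, then there is a module $E$ with
$\dim D\geq 2\dim E$, which is a branch of $D$ if $D\da$ is reducible, and a
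branch of $D\da$ otherwise.}

\Pf
\textbf{a)} By Frobenius reciprocity, $D$ is a quotient or a submodule of the
module induced from $D^\nu$. So it is a constituent of the module induced from
$M^\nu$, which is $M^{[\nu,1]}$, and (S2) applies. In particular
$\mu_1\geq\nu_1$, which is the assertion on levels. Applying this to
$D\otimes\sgn$ as well gives the assertion on depths.

\textbf{b)} Let $t$ be a $\mu$-tableau with $n$ at the end of its first row,
and let $u$ be obtained by deleting $n$. As $n$ is alone in its column, we
have $\kappa_u=\kappa_t$. By (S4) this element does not annihilate
$D\da\cong D^\nu$, hence it does not annihilate $M^\nu$. Now (S3) applies.

\textbf{c)} Suppose $D\da$ has a proper non-zero submodule $U$. Then $U$ or
$D\da/U$ has dimension at most $\frac12\dim D$, and accordingly we let $E$ be
an irreducible submodule of $U$ or an irreducible quotient of $D\da/U$.

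If $D\da$ is irreducible, we do the same with $D\da$ in place of $D$. This is
possible unless $D$ is irreducible over $\cS_{n-2}$. But in that case the
transposition $(n-1,n)$, which centralizes $\cS_{n-2}$, acts as a scalar by
(S1) and Schur's Lemma. Then so do all its conjugates, whence $\dim D=1$ and
$\delta(D)=0$.
\QED

\Par{Theorem: \cite[(5.2)]{Mue}.}\label{ind}
{\it Let $m,n_0\in\N_0$, where $n_0\geq 2m+3$ if $p$ is odd, and let
$f\colon\{n_0,n_0+1,\ldots\}\to\R$ satisfy
\begin{equation}\label{growth}
2f(n)\geq\max\{f(n+1),f(n+2)\}\qquad\text{for all }n\geq n_0.
\end{equation}
Consider the irreducible $\cS_n$-modules $D$ with $n\geq n_0$ and
$\delta(D)\geq m+1$. If $\dim D\geq f(n)$ holds for those with
$n\leq n_0+1$ and for those with $\delta(D)=m+1$, then it holds for all of
them.}

\Pf
We use induction on $n$, and may assume that $n\geq n_0+2$ and
$\delta(D)\geq m+2$. Let $D=D^\mu$, and let $E$ be as in \ref{res}(c). It
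suffices to show that $\delta(E)\geq m+1$, since then
\begin{equation}\label{step}
\dim D\geq 2\dim E\geq 2\min\{f(n-1),f(n-2)\}\geq f(n).
\end{equation}
If $D\da$ is reducible, then $\delta(E)\geq m+1$ by \ref{res}(a).

So let $D\da$ be irreducible. If $\mu_1>\mu_2$, then $\ell(D\da)\geq m+2$ by
\ref{res}(b). If $\mu_1=\mu_2$, then $p$ is odd and
$\ell(D)\geq\frac n2>m+2$, so that $\ell(D\da)\geq m+2$ by \ref{res}(a). The
same reasoning applies to $D\otimes\sgn$. Hence $\delta(D\da)\geq m+2$, and
\ref{res}(a) again gives $\delta(E)\geq m+1$.
\QED

\Par{Remark.}
In \cite{Mue} the slightly stronger condition $n_0\geq 2m+5$ is imposed for
odd $p$. The idea of gaining a factor $2$ within two restriction steps, and
the reducibility over $\cS_{n-2}$, are due to James
\cite[La.3, La.4]{JamMin}, and we claim no novelty for parts (a) and (c) of
\ref{res}. James's lemma needs the inequality in depth $m+2$ as a further
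hypothesis. It is part (b) which removes this hypothesis, and which thus takes
over the role of the modular branching rule in \cite{Mue}.

For $p=2$ there is a variant which leaves out the \emph{basic spin} modules.
These are the $D^\mu$ such that $\mu$ has at most two parts and
$\mu_1-\mu_2\in\{1,2\}$. We need nothing about them but this definition.

\Par{Theorem: \cite[(5.6)]{Mue}.}\label{indtwo}
{\it Let $p=2$, let $m\in\N_0$ and $n_0\geq 5$, and let
$f\colon\{n_0,n_0+1,\ldots\}\to\R$ satisfy \eqref{growth}. Consider the
irreducible $\cS_n$-modules $D$ with $n\geq n_0$ and $\ell(D)\geq m+1$ which
are not basic spin. If $\dim D\geq f(n)$ holds for those with $n\leq n_0+1$
and for those with $\ell(D)=m+1$, then it holds for all of them.}

\Pf
Again we use induction, and assume that $n\geq n_0+2\geq 7$ and that $D=D^\mu$
has level at least $m+2$. Let $r(\mu)$ be the number of nodes of $\mu$ below
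the second row. There are three cases.

\textbf{i)} Let $r(\mu)\geq 2$. By the dominance relations in \ref{res}(a) and
(b), the number $r$ drops by at most $1$ on passing to a branch, and does not
drop on passing to an irreducible restriction. So the partition labelling the
module $E$ in the proof of \ref{ind} has at least three parts. Thus $E$ is not
basic spin, and \eqref{step} applies.

\textbf{ii)} Let $\mu=[a,b]$ with $b\geq 2$, or $\mu=[a,b,1]$ with $b\geq 3$.
Then $\mu$ has a column of length $2$, whose deletion leaves $\nu=[a-1,b-1]$
or $\nu=[a-1,b-1,1]$, respectively. This partition is $2$-regular, and $D^\nu$
has level $\ell(D)-1$ and is not basic spin. So \eqref{step} applies with
$E=D^\nu$, once we know that $d^\mu\geq 2d^\nu$.

The element $x:=1+(n-1,n)$ commutes with $\cS_{n-2}$ and has square $0$. Hence
$xD$ is an $\cS_{n-2}$-submodule of $D$ of dimension at most $\frac12d^\mu$.
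Let $t$ be a $\mu$-tableau having $n-1$ above $n$ in a column of length $2$,
and let $u$ be the $\nu$-tableau obtained by deleting this column, so that
$\kappa_t=x\kappa_u$. Inserting $n-1$ and $n$ into the first and second row of
each tabloid, and then applying $x$, defines an $\cS_{n-2}$-homomorphism
$M^\nu\to M^\mu$ with $e_u\mapsto e_t$. By (S4) it induces a non-zero
homomorphism $S^\nu\to xD$. Thus $\dim xD\geq d^\nu$ by (S1).

\textbf{iii)} There remains $\mu=[n-3,2,1]$, which forces $m\leq 1$. As
$n\geq 7$, the module $D^{[n-2,2]}$ is not basic spin. It is covered by the
hypothesis if $m=1$, and by (ii) if $m=0$. Therefore
$$ f(n)\leq d^{[n-2,2]}\leq\dim S^{[n-2,2]}=\tfrac12n(n-3). $$
For $n\geq 10$ we get $d^\mu\geq f_3(n)=\frac16n(n-2)(n-7)\geq\frac12n(n-3)$
from \ref{gram}. For $n=7,8,9$ we have $\frac12n(n-3)=14,20,27$, while
$d^\mu=20,64,78$ by the tables in \cite[App.]{JamLN}.
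\QED

\section{Explicit results}

We now combine \ref{gram} and \ref{ind}.

\Par{Theorem: \cite[(6.3)]{Mue}.}\label{class}
{\it Let $p$ be any prime, let $n\geq 37$, and let $D$ be an irreducible
$\F_p\cS_n$-module. Then $\dim D\leq n^3$ if and only if $\delta(D)\leq 3$.
More precisely, if $\delta(D)\geq 4$ then}
$$ \dim D\geq f_4(n)=\tfrac1{24}(n^4-14n^3+47n^2-34n)>n^3. $$

\Pf
If $\delta(D)\leq 3$, then $\dim D\leq n^3$ by \eqref{upper}. For the converse
we apply \ref{ind} with $m=3$, $n_0=11$ and
$$ f(n):=\min\{f_4(n),g(n)\},\qquad\text{where }
   g(n):=2^{\lfloor(n-5)/2\rfloor}. $$

\textbf{i)} We check \eqref{growth}. All roots of
$f_4(n)=\frac1{24}n(n-1)(n^2-13n+34)$ are real and less than $10$. So for
$n\geq 10$ the function $f_4$ is positive and increasing, and
$f_4(n+2)/f_4(n)$ is decreasing. From $f_4(16)=820$ and $f_4(18)=1581$ we get
\begin{equation}\label{ratio}
f_4(n+2)\leq 2f_4(n)\qquad\text{for }n\geq 16.
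\end{equation}
For $11\leq n\leq 15$ we have $g(n)\leq 32<55=f_4(11)$, so that $f(n)=g(n)$.
Since $g(n+2)=2g(n)$, it follows that $f(n+1)\leq f(n+2)\leq 2f(n)$ for all
$n\geq 11$.

\textbf{ii)} If $\delta(D)=4$, then \ref{gram}, applied to $D$ or
$D\otimes\sgn$, gives $\dim D\geq f_4(n)\geq f(n)$ for all $n\geq 11$.

\textbf{iii)} Let $n\in\{11,12\}$ and $\delta(D)\geq 5$. Passing from $D$ to
the module $E$ of \ref{res}(c) at least halves the dimension, and by
\ref{res}(a) lowers the depth by at most $2$. So this can be done three times
in a row, and $\dim D\geq 8=f(n)$.

Hence $\dim D\geq f(n)$ whenever $n\geq 11$ and $\delta(D)\geq 4$. Now
$g(37)=g(38)=65536$ exceeds $f_4(38)=57646$, so that \eqref{ratio} gives
$f(n)=f_4(n)$ for all $n\geq 37$. Finally, $f_4(37)=51171>50653=37^3$, and for
$n\geq 38$ we have $24(f_4(n)-n^3)=n^3(n-38)+n(47n-34)>0$.
\QED

\Par{Remark.}
The bound in \cite[(6.2)]{Mue} uses the function $g$ given by $g(11)=55$,
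$g(12)=89$ and $g(n+2)=2g(n)$. Its initial values are the least dimensions in
depth at least $4$, basic spin modules excepted, as read off from the known
decomposition matrices of $\cS_{11}$ and $\cS_{12}$. With this look-up in place
of step (iii), and with \ref{indtwo} in place of \ref{ind} for $p=2$, the above
proof gives that bound as well, since $g(n)\leq f_4(n)$ still holds for
$11\leq n\leq 15$.

\Par{Degree formulae.}\label{formulae}
We finally determine the degrees of the modules occurring in \ref{class}, that
is $d^\mu$ for $\mu_1\geq n-3$; here it is enough to assume $n\geq 8$. Nothing
above depends on this. The results we quote are also inputs to \cite{Mue}, but
no Hecke algebra is needed.

\bul
For two-part partitions, James's theorem \cite[24.15]{JamLN} says that
$$ d^{[n-m,m]}=\binom nm-\binom n{m-1}-\sum_j d^{[n-j,j]}. $$
The sum runs over those $0\leq j<m$ for which $m-j$ has fewer $p$-adic digits
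than $n-2j+1$, and each non-zero digit of $m-j$ equals the corresponding digit
of $n-2j+1$. In particular $d^{[n-1,1]}=n-1-\epsilon$, where $\epsilon:=1$ if
$p\mid n$, and $\epsilon:=0$ otherwise.

\bul
Let $p$ be odd and $k\in\{2,3\}$. By Peel's theorem \cite{Pee}, see also
\cite[24.1]{JamLN}, the constituents of $S^{[n-k,1^k]}$ are the exterior power
$\Lambda^kD^{[n-1,1]}$ and, if $p\mid n$, also $\Lambda^{k-1}D^{[n-1,1]}$. One
of them is labelled by the $p$-regularisation of $[n-k,1^k]$, see
\cite[6.3.50]{JamKer}. Hence
$$ d^{[n-2,1^2]}=\binom{n-1-\epsilon}2\qquad\text{and}\qquad
   d^\mu=\binom{n-1-\epsilon}3, $$
where $\mu=[n-3,1^3]$ if $p\geq 5$, and $\mu=[n-3,2,1]$ if $p=3$.

\bul
This leaves $\mu=[n-3,2,1]$ for $p\neq 3$. Let
$s(n):=\dim S^\mu=\frac13n(n-2)(n-4)$. Then
$$ d^\mu=\left\{\begin{array}{ll}
s(n)-d^{[n-2,2]}, & \text{if }p\geq 5\text{ and }n\equiv 1\pmod p,\\
s(n)-d^{[n-2,1^2]}, & \text{if }p\geq 5\text{ and }n\equiv 3\pmod p,\\
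s(n-1)+d^{[n-3,2]}, & \text{if }p=2\text{ and }n\text{ is odd},\\
s(n), & \text{otherwise}.
\end{array}\right. $$
For $p\geq 5$ see \cite[La.1.21]{BruKle}. Let $p=2$. If $n$ is even, then
$\mu$ has $2$-core $[3,2,1]$, whereas the $2$-regular partitions strictly
dominating $\mu$ have at most two parts, and so have empty $2$-core. They thus
belong to another block, and $S^\mu=D^\mu$ by (S2).

If $n$ is odd we use, for this formula only, a case of the modular branching
rule \cite[Sect.11.2]{Kle}: if $\mu$ has at most one normal node of each
residue, then $D^\mu\da$ is the direct sum of the $D^\nu$ where $\nu$ arises
from $\mu$ by deleting a normal node. Read from bottom to top, the $0$- and
$1$-signatures of $\mu$ are ${-}{-}{+}$ and ${+}{+}{+}{-}$. Cancelling the
pair ${-}{+}$ leaves the normal nodes $(3,1)$ and $(1,n-3)$, so that
$D^\mu\da\cong D^{[n-3,2]}\oplus D^{[n-4,2,1]}$. The formula now follows from
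the even case.

\Par{Remark.}
The threshold in \ref{class} cannot be lowered. For $p=5$ the two-part formula
gives $d^{[33,3]}=6510$ and $d^{[32,4]}=45255=f_4(36)<36^3$. By \eqref{upper}
the module $D^{[32,4]}$ has depth $4$, because $45255>36\cdot 35\cdot 34$. For
the finitely many exceptions with $n\leq 36$ we refer to the computation in
\cite[(6.3)--(6.7)]{Mue}.

\begin{thebibliography}{99}
\setlength{\parskip}{0pt}

\bibitem{BruKle} {\sc J. Brundan, A. Kleshchev}:
Representations of the symmetric group which are irreducible over subgroups,
J. Reine Angew. Math. 530, 2001, 145--190.

\bibitem{HHPW} {\sc B. Hackl, C. Heuberger, H. Prodinger, S. Wagner}:
Analysis of bidirectional ballot sequences and random walks ending in their
maximum, arXiv:1503.08790.

\bibitem{JamMin} {\sc G. James}:
On the minimal dimensions of irreducible representations of symmetric groups,
Math. Proc. Cambridge Philos. Soc. 94 (3), 1983, 417--424.

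\bibitem{JamLN} {\sc G. James}:
The representation theory of the symmetric groups,
Lecture Notes in Mathematics 682, Springer, 1978.

\bibitem{JamKer} {\sc G. James, A. Kerber}:
The representation theory of the symmetric group,
Encyclopedia of Mathematics and its Applications 16, Addison-Wesley, 1981.

\bibitem{Kle} {\sc A. Kleshchev}:
Linear and projective representations of symmetric groups,
Cambridge Tracts in Mathematics 163, Cambridge University Press, 2005.

\bibitem{KLT} {\sc A. Kleshchev, M. Larsen, P. H. Tiep}:
Level, rank, and tensor growth of representations of symmetric groups,
arXiv:2212.06256.

\bibitem{KMT} {\sc A. Kleshchev, L. Morotti, P. H. Tiep}:
Lower bounds for dimensions of irreducible representations of symmetric
groups, Proc. Amer. Math. Soc. 148, 2020; arXiv:1903.09853.

\bibitem{KueMat} {\sc M. K\"unzer, A. Mathas}:
Elementary divisors of Specht modules, arXiv:math/0309426.

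\bibitem{Mue} {\sc J. M\"uller}:
On low-degree representations of the symmetric group, arXiv:1511.06989.

\bibitem{Pee} {\sc M. Peel}:
Hook representations of the symmetric groups,
Glasgow Math. J. 12, 1971, 136--149.

\bibitem{Zha} {\sc Y. Zhao}:
Constructing MSTD sets using bidirectional ballot sequences, arXiv:0908.4442.

\end{thebibliography}
\end{document}
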